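\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lc}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\ff}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Large deviations at all exponential scales]{Large deviations at all exponential scales for expanding Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the large deviation rate of Birkhoff averages in intervals of length $e^{-\alpha n}$, for almost every centre and every $\alpha\ge0$ except one critical value. The result concerns Gibbs measures of smooth one-dimensional expanding Markov maps, under a non-flatness condition which holds for every non-linear analytic expanding circle map and every analytic observable not cohomologous to a constant. The local asymptotic formula holds up to an explicit threshold, given by an entropy divided by a codimension, and fails beyond it.
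\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $\sigma$ be a mixing expanding or hyperbolic map, $m$ the equilibrium state of a H\"older function $\Phi$, and $\Psi$ an observable. Write $\Psi^n=\sum_{j<n}\Psi\circ\sigma^j$. The averages $\Psi^n/n$ tend to $\int\Psi\,dm$ almost everywhere, and the probability of finding them near another value $p$ decays like $e^{-nJ(p)}$, where $J$ is the rate function (\cite{Ki}, \cite{Y}). How precisely can the value $p$ be prescribed? In other words, what is the size of
\begin{equation}\label{eq:M}
M_n(p)=m\Big(\Big|\frac{\Psi^n}{n}-p\Big|<\delta_n\Big),\qquad\text{where}\quad \delta_n\to0,\quad \frac{\log\delta_n}{n}\to-\alpha\ ?
\end{equation}

Pollicott and Sharp \cite{PoS} showed, under a Diophantine condition, that the rate remains $J(p)$ for certain polynomially small $\delta_n$. Petkov and Stoyanov \cite{PeS1} reached exponentially small intervals. For a class of observables of Poincar\'e maps of Axiom A flows they proved that
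\begin{equation}\label{eq:PS}
\lim_{n\to\infty}\frac1n\log M_n(p)=-J(p)-\alpha
\end{equation}
for small $\alpha$. The admissible range is determined by the contraction rate in a Dolgopyat type estimate (\cite{D}, \cite{St}). Their later theorem for flows \cite{PeS2} has a restriction of the same kind. This leaves two questions: for which $\alpha$ is \eqref{eq:PS} true, and what replaces it when it fails? We answer both, for almost every $p$, when the expanding dynamics is smooth and one-dimensional.

Let $\sigma:\Sigma\to\Sigma$ be a one-sided subshift of finite type with an aperiodic matrix on at least two symbols. All words below are admissible. To each symbol $i$ attach a compact interval $U_i$, and to each word $ij$ a $C^\infty$ embedding $g_{ij}:U_j\to U_i$. For $v=v_0\dots v_l$ set
$$g_v=g_{v_0v_1}\circ\dots\circ g_{v_{l-1}v_l},\qquad I_v=g_v(U_{v_l}).$$
We say that the $g_{ij}$ are the inverse branches of an \emph{expanding Markov map} if for each $i$ the intervals $I_{ij}$ have disjoint interiors, and $|g_v'|\le C\theta^l$ for some $\theta<1$. For $\omega\in\Sigma$ let $x_j=x_j(\omega)$ be the common point of the intervals $I_{\omega_j\dots\omega_{j+l}}$, $l\ge1$. These points form the \emph{limit set}.

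A real function $f$ on $\Sigma$ is \emph{smooth} if $f(\omega)=f_{\omega_0\omega_1}(x_1)$ with $f_{ij}\in C^\infty(U_j)$. An example is the logarithm of the expansion, $\tau(\omega)=-\log|g'_{\omega_0\omega_1}(x_1)|$. Put
$$f_v=\sum_{i<l}f_{v_iv_{i+1}}\circ g_{v_{i+1}\dots v_l},\qquad\text{so that}\qquad f^l(\omega)=f_{\omega_0\dots\omega_l}(x_l).$$
For a left-infinite word $w=\dots w_{-1}w_0$ the limit $D_f(w,\cdot)=\lim_l f'_{w_{-l}\dots w_0}$ exists in $C^\infty(U_{w_0})$. The differences $D_f(w,\cdot)-D_f(w',\cdot)$ are the derivatives of the temporal function of $f$. We use the following \emph{non-flatness condition}.

\medskip\noindent
(NF) \emph{If $w_0=w_0'$ and $w_{-1}\ne w'_{-1}$, then $D_f(w,\cdot)-D_f(w',\cdot)$ has no zero of infinite order.}

\medskip\noindent
{\bf Standing Assumptions.} (A) \emph{The $g_{ij}$ are the inverse branches of an expanding Markov map, and $\tau$ satisfies} (NF).

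(B) \emph{$\Psi$ is smooth and satisfies} (NF).

(C) \emph{$\Phi$ is any H\"older function on $\Sigma$, normalized to have pressure $\Pr(\Phi)=0$, and $m$ is its equilibrium state.}

\medskip
For an invariant probability measure $\nu$ let $h(\nu)$ be its entropy and $d(\nu)=h(\nu)/\int\tau\,d\nu$ its dimension. Let $\II$ be the interval of values of $\int\Psi\,d\nu$. For $p\in\Int\II$ and $0\le\beta\le1$ define $A(p,\beta)$ and $T(\beta)$ by
$$A(p,\beta)=\min_{\xi\in\R}\big(\Pr(\beta\Phi+\xi\Psi)-\xi p\big),\qquad \Pr\big(\beta\Phi-T(\beta)\tau\big)=0 .$$
Let $\nu_{p,\beta}$ be the equilibrium state of $\beta\Phi+\xi\Psi$ at the minimizing $\xi$. Then $J(p)=-A(p,1)$, $T(1)=0$, and $T(0)\le 1$ is the dimension of the limit set. The two thresholds of the problem are
$$\alpha_1(p)=\frac{h(\nu_{p,1})}{1-d(m)},\qquad \alpha_2(p)=\frac{A(p,0)}{1-T(0)},\qquad 0<\alpha_1(p)\le\alpha_2(p)\le\infty .$$

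\begin{thm}\label{t1}
For Lebesgue almost every $p\in\Int\II$ the following holds. For every finite $\alpha\ge0$ with $\alpha\neq\alpha_2(p)$ and every sequence $\delta_n$ as in \eqref{eq:M},
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\log M_n(p)=\inf_{0<\beta\le1}\frac{A(p,\beta)+\alpha\,(T(\beta)-1)}{\beta}.
\end{equation}
The right-hand side equals $-J(p)-\alpha$ if $\alpha\le\alpha_1(p)$. It is finite and strictly smaller than $-J(p)-\alpha$ if $\alpha_1(p)<\alpha<\alpha_2(p)$. It equals $-\infty$ if $\alpha>\alpha_2(p)$.
\end{thm}

Below the first threshold we obtain exact asymptotics. Let $\xi_p$ be the minimizer in $A(p,1)$, and set
$$\varsigma_p^2=\frac{d^2}{d\xi^2}\Pr(\Phi+\xi\Psi)\Big|_{\xi=\xi_p},\qquad C(p)=\lim_{n\to\infty}e^{-n\Pr(\Phi+\xi_p\Psi)}\int e^{\xi_p\Psi^n}dm>0.$$
Fix a smooth probability density $\vartheta$ supported in $[-1,1]$.

\begin{thm}\label{t2}
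{\rm(a)} For almost every $p\in\Int\II$, every $\alpha<\alpha_1(p)$ and every sequence $\ep_n\to0$ with $\ep_n\ge e^{-\alpha n}$,
$$m\big(|\Psi^n-np|<\ep_n\big)\sim\frac{2\ep_n\,C(p)}{\varsigma_p\sqrt{2\pi n}}\,e^{-nJ(p)}.$$

{\rm(b)} Let $\omega$ have law $m$, let $\Xi$ be independent of $\omega$ with density $\vartheta$, and let $\bar p=\int\Psi\,dm$. The total variation distance between the law of $\Psi^n(\omega)+e^{-\alpha n}\Xi$ and the normal law with mean $n\bar p$ and variance $n\varsigma_{\bar p}^2$ tends to $0$ if $0<\alpha<h(m)/(1-d(m))$, and to $1$ if $\alpha>h(m)/(1-d(m))$.
\end{thm}

\subsection{On the scope of the results}

\subsubsection{\bf Remarks on the condition (NF)}

(a) Consider an orientation preserving real-analytic expanding map of the circle, cut at a fixed point. Gao and Shen \cite[Theorem 1.1]{GS} proved that for a real-analytic $f$ on the circle, either $f$ is analytically cohomologous to a constant, or $D_f(w,\cdot)\not\equiv D_f(w',\cdot)$ for any two distinct sequences of inverse branches. Hence \emph{Theorems \ref{t1} and \ref{t2} hold for every such map that is not analytically conjugate to a linear one, every real-analytic $\Psi$ not cohomologous to a constant, and every H\"older $\Phi$.}

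(b) The geodesic flow of a convex cocompact hyperbolic surface is coded by the Bowen--Series map of a Schottky group, with roof function $\tau$. Here $D_\tau(w,y)=2/(y-y_w)$, and different symbols $w_{-1}$ give points $y_w$ in different Schottky discs. So the differences in (NF) have no zeros at all. Thus (NF) holds for $\tau$, and for every smooth $\Psi$ that is $C^1$-close to $c\tau$ with $c\ne0$ (compare \cite[1.2.2(d)]{PeS1}). The same is true for the Gauss map restricted to a finite set of at least two digits. In general (NF) is an open condition, by \eqref{eq:NF} below.

\subsubsection{\bf Remarks on the conclusions}

(a) The threshold $\alpha_1(p)$ involves two measures. The first $n$ symbols of a point counted in $M_n(p)$ are typical for $\nu_{p,1}$, while the later ones, which fix the fine digits of $\Psi^n$, are typical for $m$. If $m$ is absolutely continuous, then $\alpha_1(p)=\infty$.

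(b) In general ``almost every'' cannot be replaced by ``every''. Suppose $T(0)<1$ and $p$ is the average of $\Psi$ over a periodic orbit. A cylinder around this orbit gives $M_n(p)\ge e^{-C(1+\alpha)n}$ along the multiples of the period. So \eqref{eq:main} fails for $\alpha>\alpha_2(p)$ on a dense set of $p$.

(c) The theorem of \cite{PeS1} holds for every $p$ and allows higher dimension and Lipschitz data, so it is not contained in ours. We do not treat linear maps or the value $\alpha=\alpha_2(p)$.

\subsubsection{\bf Remarks on the proof}

The main step is Theorem \ref{t3}, an $L^1$ estimate for the law of $\Psi^n$ at all frequencies up to the threshold. It takes the place of the Dolgopyat estimate. Below the threshold there are more typical words than values of $\Psi^n$ at the given precision, so many words give the same value. Two such words define two graphs which meet with finite order of contact. Moving along one graph and back along the other shows that the law of $\Psi^n$ is almost translation invariant at most scales (Lemma \ref{l:two}).

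This commutator mechanism goes back to the high entropy method of Einsiedler and Katok \cite{EK}. The multiscale use of entropy follows Hochman \cite{H}. Related statements without loss of dimension are the projection theorems of Orponen \cite{O} and Wu \cite{W}, and Rapaport \cite{R} combines entropy with Taylor polynomials. The idea of passing from full dimension to a density by means of Fourier decay is due to Shmerkin \cite{Sh}; see \cite{ARW2} for recent results on absolute continuity with a non-linear factor. Polynomial Fourier decay (Lemma \ref{l:F}) is known in closely related settings (\cite{SS}, \cite{ARW1}, \cite{BKS}). We prove the version we need, following the scheme of \cite{ARW1}.

\section{Preliminaries}

\subsection{Distortion and non-flatness}

The letters $C,c$ denote positive constants and $\theta$ a constant in $(0,1)$; they may change from line to line. We write $\omega_{\le j}=\omega_0\dots\omega_j$ and $\omega_{\ge j}=\sigma^j\omega$, and $[v]$ is the cylinder of $v$.

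We use the standard distortion bounds. For $v=v_0\dots v_l$ we have $|g_v'|\asymp|I_v|\ge ce^{-Cl}$, and each higher derivative of $g_v$ is $O(|I_v|)$. For smooth $f$ the functions $f_v'$ are bounded in every $C^r$ norm. If $v$ and $v'$ share their last $l$ symbols, then $f'_v-f'_{v'}=O(\theta^l)$ in that norm. By compactness, (NF) gives $L$ and $l_0$ such that, for $f\in\{\Psi,\tau\}$,
\begin{equation}\label{eq:NF}
\max_{1\le i\le L}\big|(f_v-f_{v'})^{(i)}(y)\big|\ge c\qquad\text{for all }y,
\end{equation}
whenever $v,v'$ have length at least $l_0$, the same last symbol and different penultimate symbols.

The function $\Psi$ is \emph{non-lattice}: for $b\ne0$ we cannot have $e^{ib\Psi}={\rm const}\cdot u\circ\sigma/u$ with $u$ continuous and $|u|=1$. Indeed, such an identity forces $\int_y^{y'}(D_\Psi(w,\cdot)-D_\Psi(w',\cdot))\in\frac{2\pi}b\Z$ for $y,y'$ in the limit set. The limit set has no isolated points, so the integrand would have a zero of infinite order.

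\subsection{A family of measures}

Fix H\"older functions $\phi_*$ and $\phi'$ with $\Pr(\phi')=0$. Let $\phi$ range over a family
$$\ff=\{\phi_*+\xi\Psi-\Pr(\phi_*+\xi\Psi):\ \xi\in K\},$$
where $K$ is a compact interval. All estimates will be uniform in $\phi\in\ff$. Let $\nu,\nu'$ be the equilibrium states of $\phi,\phi'$, let $\chi=\int\tau\,d\nu'$, and define the probability measure
$$\mu_n=Z_n^{-1}\,e^{\phi^n-(\phi')^n}\,\nu' .$$
By the Gibbs property (see \cite{PP}), $Z_n\asymp1$ and $\mu_n[\omega_{\le l}]\asymp\exp\sum_{i<l}\phi_i(\sigma^i\omega)$, where $\phi_i=\phi$ for $i<n$ and $\phi_i=\phi'$ for $i\ge n$. So the first $n$ symbols follow $\nu$ and the later ones follow $\nu'$. The following standard consequences hold uniformly in $n$ and $j$.

\begin{itemize}
\item[(G1)] Given $\omega_j$, the joint law of $\omega_{\le j}$ and $\omega_{\ge j}$ is comparable, up to constants, with the product of their laws.
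\item[(G2)] Given the symbols outside a block of length $l$, each value of that block has probability at most $C\theta^l$. Given $\omega_{\le j}$, the point $x_j$ lies in a given interval of length $\rho$ with probability at most $C\rho^c$.
\item[(G3)] For $j\ge n$, the law of $\omega_{\ge j}$ given $\omega_{\le j+l}$ has density $1+O(\theta^l)$ with respect to $\nu'(\,\cdot\mid[\omega_j\dots\omega_{j+l}])$.
\end{itemize}
For the second part of (G2), note that an interval of length $ce^{-Cl}$ meets boundedly many $I_v$ with $v$ of length $l$.

Fix $\alpha>0$. For $1\le k\le\alpha n$ put
$$j_0=n-\lfloor k/\alpha\rfloor .$$
For $\zeta>0$ let $\TT(\zeta)$ be the set of $\omega$ with the following two properties. First, $|\Psi'_{\omega_0\dots\omega_n}(x_n)|\ge e^{-\zeta k}$. Second, for $f\in\{\phi,\phi',\tau\}$ the sum $\sum_{j\le i<j'}f(\sigma^i\omega)$ is within $\zeta k$ of $(j'-j)\int f\,d\nu$ if $j_0\le j\le j'\le n$, and within $\zeta k$ of $(j'-j)\int f\,d\nu'$ if $n\le j\le j'\le n+k/\chi$.

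\begin{lem}\label{l:typ}
For every $\zeta>0$ there are $C,c>0$ such that $\mu_n(\Sigma\setminus\TT(\zeta)\mid\omega_{\le j_0})\le Ce^{-ck}$.
\end{lem}

\begin{proof}
For the sums this follows from (G1) and the usual large deviation bound for Gibbs measures.

For the derivative, let $l=\lfloor\zeta'k\rfloor$ with $\zeta'>0$ small. Suppose two words $w,w'$ of length $n+1$ have a longest common suffix $v$ of length between $1$ and $l$. Then $\Psi_w-\Psi_{w'}$ is the composition of a difference as in \eqref{eq:NF} with $g_v$. Hence $\max_{1\le i\le L}|(\Psi_w-\Psi_{w'})^{(i)}|\ge2\rho$ everywhere, with $\rho=ce^{-Cl}$. So, for given $\omega_{\ge n}$, all words $w=\omega_{\le n}$ with $\max_{1\le i\le L}|\Psi_w^{(i)}(x_n)|<\rho$ share their last $l$ symbols. By (G2) they have conditional probability $O(\theta^l)$.

Now fix $w$ and consider the points $y$ with $\max_i|\Psi_w^{(i)}(y)|\ge\rho$ and $|\Psi_w'(y)|<e^{-\zeta k}$. They lie in $O(1/\rho)$ intervals, on each of which a single derivative $\Psi_w^{(i)}$ has modulus at least $\rho/2$. By the elementary sublevel set estimate they lie in $O(1/\rho)$ intervals of length $O((e^{-\zeta k}/\rho)^{1/L})$. If $\zeta'$ is small, (G2) shows that $x_n$ falls in these with exponentially small probability.
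\end{proof}

\section{Ruelle operators and the law of $\Psi^n$}

Let $\lambda_n$ be the law of $\Psi^n$ under $\mu_n$, and set
$$\vartheta_k(t)=e^k\vartheta(e^kt),\qquad \Delta_k=\vartheta_k-\vartheta_{k-1}.$$
The following theorem, proved in Section 5, is the main ingredient.

\begin{thm}\label{t3}
Assume that $\alpha>0$ and
\begin{equation}\label{eq:sub}
\alpha\,(1-d(\nu'))<h(\nu)\qquad\text{for all }\phi\in\ff .
\end{equation}
Then there are $C,c>0$ such that $\|\lambda_n*\Delta_k\|_{L^1(\R)}\le Ce^{-ck}$ whenever $1\le k\le\alpha n$.
\end{thm}

\subsection{Low frequencies}

Let $\lc_fu(\omega)=\sum_{\sigma\omega'=\omega}e^{f(\omega')}u(\omega')$ be the Ruelle operator. Write $\nu'=u_0\nu_0$, where $\lc_{\phi'}^*\nu_0=\nu_0$ and $u_0>0$ is H\"older. Then
\begin{equation}\label{eq:char}
\widehat\lambda_n(b)=\int e^{ibt}d\lambda_n(t)=Z_n^{-1}\int\lc^n_{\phi+ib\Psi}u_0\,d\nu_0 .
\end{equation}
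We need only the following weak form of Dolgopyat's estimate.

\begin{lem}\label{l:weak}
There is $b_0$ such that $|\widehat\lambda_n(b)|\le Ce^{-cn/\log|b|}$ for $|b|\ge b_0$.
\end{lem}

\begin{proof}
After a conjugation we may assume $\lc_\phi1=1$. Then $\lc=\lc_{\phi+ib\Psi}$ does not increase the sup norm, and $|\lc^lu|_\theta\le C|b|\,\|u\|_\infty+\theta^l|u|_\theta$ for a suitable H\"older seminorm \cite{PP}. Put $\|u\|_b=\max(\|u\|_\infty,|u|_\theta/b^2)$ and $l=\lceil C_1\log|b|\rceil$ with $C_1$ large. It suffices to show that $\|u\|_b\le1$ implies $\|\lc^lu\|_\infty\le1-c$. For then $\|\lc^l\|_b\le1-c$, and we iterate.

In this proof words are concatenated by merging a common symbol. By (NF), a difference $D_\Psi(w,\cdot)-D_\Psi(w',\cdot)$ is non-zero at some point of the limit set. So there are words $Y,Y'$ and $z^0$ such that $|\Psi'_{vY}-\Psi'_{vY'}|\ge c$ on $I_{z^0}$ for every $v$. By aperiodicity we can take $Y,Y'$ of the same length, with the same first symbol and the same last symbol. Choose another pair $X,X'$ with these three properties and with $I_X\cap I_{X'}=\emptyset$.

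Fix a small $\kappa>0$. Partition $[z^0]$ into cylinders with intervals of length comparable to $\kappa/|b|$, and extend each word by a fixed number of symbols so that it ends with the first symbol of $X$. This gives words $z$ with disjoint cylinders of total $\nu$-measure at least $c$ and with $|I_z|\asymp\kappa/|b|$.

In the sum $\lc^lu(\omega)$ consider the preimages beginning with $vYzX$, $vY'zX$, $vYzX'$ or $vY'zX'$, where $v$ has length $\lfloor l/2\rfloor$. They form disjoint quadruples whose total weight is at least $c$, and the four weights in a quadruple are comparable. The alternating sum of $\Psi^l$ over a quadruple is the increment of $\Psi_{vY}-\Psi_{vY'}$ between a point of $I_{zX}$ and a point of $I_{zX'}$. Its product with $b$ therefore has modulus in $[c,1]$. On a quadruple $u$ varies by at most $Cb^2\theta^{l/2}\le1/|b|$. Hence each quadruple loses a fixed proportion of its weight by cancellation.
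\end{proof}

\subsection{Local limit theorems}

Let $\varsigma^2>0$ be the asymptotic variance of $\Psi$ for $\nu$. Let $\gamma_n$ be the normal density with mean $n\int\Psi\,d\nu$ and variance $n\varsigma^2$.

\begin{prop}\label{p:llt}
Under \eqref{eq:sub} we have $\lambda_n*\vartheta_{\alpha n}=\gamma_n+R_n+R_n'$, where $\|R_n\|_\infty=o(n^{-1/2})$ and $\|R_n'\|_{L^1}\le Ce^{-cn^{1/3}}$.
\end{prop}

\begin{proof}
Choose $k_*\in[n^{1/3},n^{1/3}+1)$ with $\alpha n-k_*\in\Z$, and put $R_n'=\lambda_n*(\vartheta_{\alpha n}-\vartheta_{k_*})$. Summing the estimates of Theorem \ref{t3} bounds $R'_n$.

It remains to compare $\lambda_n*\vartheta_{k_*}$ with $\gamma_n$, which we do by Fourier inversion. The range $|b|>e^{2k_*}$ contributes $O(e^{-k_*})$, since $|\widehat\vartheta(b)|\le C|b|^{-3}$. By Lemma \ref{l:weak}, the range $b_0\le|b|\le e^{2k_*}$ contributes $O(e^{2k_*-cn^{2/3}})$. For fixed $b_1>0$ the range $b_1\le|b|\le b_0$ contributes $O(e^{-cn})$, because $\Psi$ is non-lattice and so $\lc_{\phi+ib\Psi}$ has spectral radius less than $1$ \cite[Ch.~4]{PP}. For $|b|\le b_1$ with $b_1$ small, perturbation theory and \eqref{eq:char} give
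$$\widehat\lambda_n(b)=(1+O(b))\exp\Big(n\big(ib\textstyle\int\Psi\,d\nu-\frac12\varsigma^2b^2+O(b^3)\big)\Big)+O(\theta^n).$$
This range contributes $\gamma_n+o(n^{-1/2})$, uniformly on $\R$.
\end{proof}

For $p\in\Int\II$ choose $\xi$ so that the equilibrium state $\nu_p$ of $\phi_*+\xi\Psi$ has $\int\Psi\,d\nu_p=p$. Let $\mu_{n,p}$ and $\varsigma(p)^2$ be the corresponding measure and variance. Put $p_n=\lfloor np\rfloor/n$.

\begin{cor}\label{c:ae}
Let $B_{n,p}\subset\Sigma$ be sets such that $\mu_{n,p}(B_{n,p})$ is exponentially small in $n$, locally uniformly in $p$. Then for almost every $p$ and every $\alpha>0$ with $\alpha(1-d(\nu'))<h(\nu_p)$,
$$\mu_{n,p_n}\big(\{|\Psi^n-np|<\ep\}\setminus B_{n,p_n}\big)\sim\frac{2\ep}{\varsigma(p)\sqrt{2\pi n}},\qquad\text{uniformly for } e^{-\alpha n}\le\ep\le1 .$$
\end{cor}

\begin{proof}
By a countable covering we may restrict $p$ to the interior of a compact interval on which \eqref{eq:sub} holds for a fixed $\alpha'$, and consider $\alpha<\alpha'$. For each of the $O(n)$ values of $p_n$, apply Proposition \ref{p:llt} with $\alpha'$ and form the measure
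$$|R_n'|\,dt+(\Psi^n)_*\big(\mu_{n,p_n}|_{B_{n,p_n}}\big).$$
Its Hardy--Littlewood maximal function exceeds $1/n$ on a set of length $O(ne^{-cn^{1/3}})$. By the Borel--Cantelli lemma, for almost every $p$ and all large $n$ this measure gives mass $O(\ep/n)$ to $(np-\ep,np+\ep)$, for every $\ep>0$. Finally, $\lambda_n(np-\ep,np+\ep)$ lies between the integrals of $\lambda_n*\vartheta_{\alpha'n}$ over the concentric intervals of radii $\ep\mp e^{-\alpha'n}=\ep(1+o(1))$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) Apply Corollary \ref{c:ae} with $\phi_*=\phi'=\Phi$ and $B_{n,p}=\emptyset$. With $\xi=\xi_{p_n}$ we have
$$m=Z_n\,e^{n\Pr(\Phi+\xi\Psi)-\xi\Psi^n}\mu_{n,p_n},\qquad Z_n\to C(p).$$
Since $\xi-\xi_p=O(1/n)$ and $\xi_p$ is a minimizer, the exponent equals $-nJ(p)+o(1)$ on the set $|\Psi^n-np|<\ep_n$.

(b) Take $\phi=\phi'=\Phi$, so that $\mu_n=m$. Below the threshold, Proposition \ref{p:llt} shows that the probability densities $\lambda_n*\vartheta_{\alpha n}$ and $\gamma_n$ differ by $o(1)$ in $L^1$ on $|t-n\bar p|\le R\sqrt n$, for each fixed $R$. This gives the first claim.

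For the second, fix a small $\zeta>0$. A set of measure $1-o(1)$ is covered by $\exp n(h(m)+\alpha d(m)+O(\zeta))$ cylinders of length $n+\lceil(\alpha+\zeta)n/\chi\rceil$, on each of which $\Psi^n$ varies by $O(e^{-\alpha n})$. Above the threshold, $\lambda_n*\vartheta_{\alpha n}$ is therefore concentrated on a set of exponentially small Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\Gamma(\beta)=A(p,\beta)+\alpha(T(\beta)-1)$. Let $\nu=\nu_{p,\beta}$, and let $\nu'$ be the equilibrium state of $\phi'=\beta\Phi-T(\beta)\tau$. Then
$$A(p,\beta)=h(\nu)+\beta\int\Phi\,d\nu,\qquad T(\beta)=d(\nu')+\frac\beta\chi\int\Phi\,d\nu' .$$
By the variational principle these are the maxima of the same expressions over invariant measures, subject to $\int\Psi\,d\nu=p$ in the first case. Hence the analytic function $\Gamma$ is convex, and
$$\Gamma'(\beta)=\int\Phi\,d\nu+\frac\alpha\chi\int\Phi\,d\nu',\qquad e(\beta):=\Gamma(\beta)-\beta\Gamma'(\beta)=h(\nu)-\alpha(1-d(\nu')).$$
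The function $e$ is non-increasing and $(\Gamma/\beta)'=-e/\beta^2$. Moreover $e(1)$ has the sign of $\alpha_1(p)-\alpha$, and $e(0)=\Gamma(0)$ has the sign of $\alpha_2(p)-\alpha$. This proves the statements about the right-hand side of \eqref{eq:main}.

\smallskip
\emph{Upper bound.} For $\alpha=0$ this is the exponential Chebyshev inequality. Let $\alpha>0$. Fix rational numbers $\beta\in(0,1]$, $\xi$ and $\alpha'>0$. Put $k=\alpha'n$ and $W(t)=m(|\Psi^n-t|<e^{-k})$.

Partition $\Sigma$ into cylinders $[wv]$, where $w$ has length $n$ and $v$ is a shortest word with $|I_v|\le e^{-k}$. On each of them $\Psi^n$ varies by $O(e^{-k})$. The Gibbs property of $\nu'$ gives $\sum_vm[v]^\beta\le Ce^{kT(\beta)}$. Since $(\sum a_i)^\beta\le\sum a_i^\beta$,
$$\int e^{\xi t}W(t)^\beta dt\le C\exp\big(n\Pr(\beta\Phi+\xi\Psi)+k(T(\beta)-1)\big).$$
Substitute $t=np$ and use Markov's inequality and the Borel--Cantelli lemma. For almost every $p$ and all large $n$ we get
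$$W(np)^\beta\le n\exp n\big(\Pr(\beta\Phi+\xi\Psi)-\xi p+\alpha'(T(\beta)-1)\big).$$
If $\alpha'<\alpha$, then $M_n(p)\le W(np)$ for large $n$. Let $\alpha'\uparrow\alpha$ and take the infimum over $\xi$ and $\beta$.

\smallskip
\emph{Lower bound.} We may assume $e(0)>0$. Fix rational numbers $\beta\in(0,1]$ and $\zeta>0$. Take $\phi_*=\beta\Phi$ and $\phi'$ as above. Let $B_{n,p}$ be the set on which one of the following sums differs by more than $\zeta n$ from its mean value: $\Phi^n$ or $\phi^n$ (means for $\nu$), or $f^l\circ\sigma^n$ with $f\in\{\Phi,\phi',\tau\}$ and $l\le n/\zeta$ (means for $\nu'$). It has exponentially small $\mu_{n,p}$-measure. Almost every $p$ satisfies Corollary \ref{c:ae} for all these choices simultaneously.

Suppose $e(\beta)>0$ and $\zeta$ is small. Let $\ep_n=\frac12\min(1,n\delta_n)$. By the corollary, applied with an exponent slightly larger than $\alpha$, the set $\{|\Psi^n-np|<\ep_n\}\setminus B_{n,p_n}$ has $\mu_{n,p_n}$-measure $e^{-\alpha n+o(n)}$. Consider the cylinders of length $n+\lceil(\alpha+2\zeta)n/\chi\rceil$ which meet it. On each of them $\Psi^n$ varies by $O(e^{-(\alpha+\zeta)n})$, so they are contained in the set defining $M_n(p)$. Since $\int\phi\,d\nu=-h(\nu)$ and $\int\phi'd\nu'=-h(\nu')$, the ratio of $m$ to $\mu_{n,p_n}$ on each of them is
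$$\exp n\Big(h(\nu)+\int\Phi\,d\nu+\frac\alpha\chi\Big(h(\nu')+\int\Phi\,d\nu'\Big)+O(\zeta)\Big).$$
Letting $\zeta\to0$ we obtain
$$\liminf_{n\to\infty}\frac1n\log M_n(p)\ge e(\beta)+\Gamma'(\beta).$$
If $e(1)>0$, take $\beta=1$; the bound is $\Gamma(1)$. Otherwise let $\beta$ increase to the smallest zero $\beta_*\in(0,1]$ of $e$; the bound tends to $\Gamma'(\beta_*)=\Gamma(\beta_*)/\beta_*$. In both cases this is the infimum in \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem 3}

In this section $k$ is the large parameter. We write $H$ for Shannon entropy and $I(\,\cdot\,;\,\cdot\,)$ for mutual information.

Given $0<\kappa_0<\kappa_1$ and $\ep>0$, call a set $E\subset\R$ \emph{$(\kappa_0,\kappa_1,\ep)$-thin} if its intersection with any interval of length $e^{-\kappa_0k}$ can be covered by $e^{(\kappa_1-\kappa_0-\ep)k}$ intervals of length $e^{-\kappa_1k}$. Translations preserve this property. Dilations by $e^{o(k)}$, unions of $e^{o(k)}$ sets and passage to an $e^{-\kappa_1k}$-neighbourhood change $\ep$ by $o(1)$. All families of thin sets are assumed measurable.

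\subsection{Two random graphs through one point}

\begin{lem}\label{l:two}
Fix $L\ge1$, $0<\kappa_0<\kappa_1$, $0\le a\le\kappa_0/2$, $\ep>0$ and a symbol $i_0$. Along a sequence $k\to\infty$, let $(F_1,F_2,\omega)$ be random triples, where $F_1,F_2$ take finitely many values in $C^{L+1}(U_{i_0})$ and $\omega\in[i_0]$. Put $x=x_0(\omega)$ and $G=F_1-F_2$. Then the following conditions cannot all hold.
\begin{itemize}
\item[(i)] For $i=1,2$ the law of $(F_i,\omega)$ is at most $e^{o(k)}\pi_i\otimes\Lambda$. Here $\pi_i$ and $\Lambda$ are probability measures, and $\Lambda(x\in I\mid[z])\le C(|I|/|I_z|)^c$ for all words $z$ and intervals $I$, with $C,c$ independent of $k$.
\item[(ii)] Almost surely $\|F_i'\|_{C^L}\le e^{o(k)}$ and
$$|G(x)|\le e^{-\kappa_1k+o(k)},\quad|G'(x)|\le e^{-ak+o(k)},\quad\max_{1\le l\le L}|G^{(l)}(x)|\ge e^{-o(k)}.$$
\item[(iii)] Almost surely $F_1(x)\in E(\omega,S)$, where $S=\lfloor e^{ak}F_1'(x)\rfloor$ and the sets $E(\omega,S)$ are $(\kappa_0,\kappa_1,\ep)$-thin.
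\end{itemize}
All the terms $o(k)$ here are non-random.
\end{lem}

\begin{proof}
Assume (i)--(iii).

\smallskip
{\bf Step 1. Reduction to one monomial.} The assumptions survive conditioning on an event of probability $e^{-o(k)}$. Splitting into polynomially many events, we can arrange that for each $1\le l\le L$ one of two alternatives holds almost surely. Either $G^{(l)}(x)/l!=c_l(1+o(1))$ with a non-random $c_l$, $|c_l|\ge e^{-2\kappa_1k}$, or $|G^{(l)}(x)|/l!\le c_l:=e^{-2\kappa_1k}$. Pass to a subsequence along which $-k^{-1}\log|c_l|\to a_l$. Then $\min_la_l=0$ and $a_1\ge a$. The function
$$\NN(r)=\min_{1\le l\le L}(a_l+lr)$$
is a piecewise linear homeomorphism of $[0,\infty)$, and $\NN(r)\le Lr$.

Put $Y_\kappa=\lfloor e^{\kappa k}F_1(x)\rfloor$. By (iii),
\begin{equation}\label{eq:small}
H(Y_{\kappa_1}\mid Y_{\kappa_0},S,\omega)\le(\kappa_1-\kappa_0-\ep)k+O(1).
\end{equation}
Let $[r_0,r_1]$ be an interval on which the minimum defining $\NN$ is attained only at one index $q$, and such that $\kappa=\NN(r_0)$ and $\kappa'=\NN(r_1)$ lie in $(\kappa_0,\kappa_1)$. We will prove
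\begin{equation}\label{eq:large}
H(Y_{\kappa'}\mid Y_\kappa,S,\omega)\ge(\kappa'-\kappa)k-o(k).
\end{equation}
At most $L$ disjoint intervals $[\kappa,\kappa']$ of this kind fill $[\kappa_0,\kappa_1]$ up to length $\ep/2$. So by the chain rule \eqref{eq:large} contradicts \eqref{eq:small}.

Since $a_q<\kappa_1$, the first alternative holds for $q$. For $r_0k\le\rho\le r_1k$, $|y-x|\le e^{-\rho}$ and $0\le l\le L$, Taylor's formula gives
\begin{equation}\label{eq:tay}
G^{(l)}(y)=c_q\,\partial_y^l(y-x)^q+o\big(|c_q|e^{(l-q)\rho}\big).
\end{equation}
Here $\kappa'<\kappa_1$ controls the constant term, and $\NN(r)<(L+1)r$ controls the remainder.

\smallskip
{\bf Step 2. Normalization.} Let $z_\rho$ be the shortest initial word $z$ of $\omega$ with $|I_z|\le e^{-\rho}$, so that $|I_{z_\rho}|\asymp e^{-\rho}$. Let $y_\rho$ be the left end of $I_{z_\rho}$. Put $\rho_0=r_0k$ and
$$W=\Big(z_{\rho_0},\ \big(\big\lfloor c_q^{-1}e^{(q-l)\rho_0}F_1^{(l)}(y_{\rho_0})\big\rfloor\big)_{q\le l\le L}\Big).$$
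This is a function of $(F_1,z_{\rho_0})$. By \eqref{eq:tay} it takes $O(1)$ values for given $(F_2,z_{\rho_0})$.

For a value $w$ of $W$, let $P_i(w)$ be the product of $\Lambda[z_{\rho_0}]$ and the $\pi_i$-measure of the set of values of $F_i$ occurring with $W=w$. Then $\sum_wP_i(w)=O(1)$. Hence the values $w$ whose probability is less than $k^{-1}\max_iP_i(w)$ have total probability $O(1/k)$. Conditionally on any other value, (i) still holds, with $\pi_i$ and $\Lambda$ replaced by their normalized restrictions. Conditioning does not increase entropy, so it suffices to prove \eqref{eq:large} given such a value $w$, chosen arbitrarily for each $k$.

By Taylor's formula there is a polynomial $R$, depending only on $w$, such that $|F_1^{(q)}-R^{(q)}|\le C|c_q|$ on $I_{z_{\rho_0}}$. Put $\widetilde F_i=(F_i-R)/c_q$. Then
\begin{equation}\label{eq:bd}
|\widetilde F_1^{(q)}|\le C\quad\text{on }I_{z_{\rho_0}}.
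\end{equation}
Define the rescaled jets
$$v_i(\rho)=\big(e^{(q-l)\rho}\widetilde F_i^{(l)}(y_\rho)\big)_{0\le l<q}\in\R^q .$$
The vector $v_i(\rho)$ is a function of $(F_i,z_\rho)$. With $\gamma(X)=(X^q,qX^{q-1},\dots,q!\,X)$, formula \eqref{eq:tay} gives
\begin{equation}\label{eq:shift}
v_1(\rho)-v_2(\rho)=\gamma\big(e^\rho(y_\rho-x)\big)+o(1).
\end{equation}

\smallskip
{\bf Step 3. Invariance at most scales.} Fix a large $M$ with $e^M\in\Z$. Let $\rho$ run through $\rho_0+M,\rho_0+2M,\dots,\rho_1$, where $\rho_1$ is the last term below $r_1k$. The terms $O(1)$ below do not depend on $M$, once $k$ is large. Let $V_\rho$ be the coordinatewise integer part of $v_1(\rho)$. Let $\overline V_\rho$ be the integer part of the vector obtained by dividing the $l$-th coordinate of $v_1(\rho)$ by $e^{(q-l)M}$. Put $D=q(q+1)/2$. We claim that for all but $o(k)$ values of $\rho$,
\begin{equation}\label{eq:sat}
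H(V_\rho\mid\overline V_\rho,z_\rho)\ge DM-O(1).
\end{equation}

By (i), the mean relative entropy of the law of $\omega$ given $F_i$ with respect to $\Lambda$ is $o(k)$. In particular $I(F_1;\omega)=o(k)$. Let $M'=M'(k)\to\infty$ slowly enough. Then, by the chain rule, the mean relative entropies of the law of $z_{\rho+M'}$ given $(F_i,z_\rho)$, with respect to its $\Lambda$-law given $z_\rho$, have sum $o(k)$ over $\rho$. So they are $o(1)$, for both $i$, for all but $o(k)$ values of $\rho$. Fix such a $\rho$.

By Pinsker's inequality, for $z=z_\rho$ outside a set of probability $o(1)$ the following holds. Given $z$, the law of $(F_i,z_{\rho+M'})$ is within $o(1)$ in total variation of the product of the law of $F_i$ and the $\Lambda$-law of $z_{\rho+M'}$. Fix such a $z$. Then for $z'=z_{\rho+M'}$ outside a set of $\Lambda(\,\cdot\mid[z])$-measure $o(1)$, the laws of $F_i$ given $z'$ and given $z$ differ by $o(1)$, for both $i$. Call these $z'$ good.

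Let $\mathsf m_i$ be the law of $v_i(\rho)$ given $z$, convolved with the uniform measure on the unit cube. This smoothing turns a displacement of size $o(1)$ into an error $o(1)$ in total variation. The number $X(z')=e^\rho(y_\rho-y_{\rho+M'})$ differs from $e^\rho(y_\rho-x)$ by $o(1)$. Conditioning \eqref{eq:shift} on a good $z'$ therefore gives
$$\big\|\mathsf m_1-\mathsf m_2*\delta_{\gamma(X(z'))}\big\|=o(1).$$
By the bound on $\Lambda$ in (i), there are $q+1$ good words whose values $X_0,\dots,X_q\in[-1,0]$ are separated by a positive constant. Thus $\mathsf m_1$ is invariant, up to $o(1)$, under translation by each $\gamma(X_l)-\gamma(X_0)$.

These $q$ vectors are bounded. Their determinant is a fixed multiple of a Vandermonde determinant, so it is bounded away from $0$. The lattice they generate has $O(1)$ points in each unit cube and $\asymp e^{DM}$ points in the box $\prod_{l<q}[0,e^{(q-l)M}]$. Each of these points is a sum of $O_M(1)$ generators and their negatives. If $\mathsf u$ is the uniform measure on these points, it follows that $\|\mathsf m_1-\mathsf m_1*\mathsf u\|=o(1)$.

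For every translate of $\mathsf u$, the entropy of the partition into unit cubes, conditioned on the partition into boxes of the above shape, is at least $DM-O(1)$. This conditional entropy is concave in the measure. It is also uniformly continuous in total variation, since each box contains $e^{DM}$ cubes. So the same bound holds for $\mathsf m_1$. Removing the smoothing costs $O(1)$, and \eqref{eq:sat} follows.

\smallskip
{\bf Step 4. Summation over scales.} Put $B(\rho)=H(V_\rho\mid z_\rho)$. By \eqref{eq:bd} and Taylor's formula, given $z_\rho$, each of $\overline V_\rho$ and $V_{\rho-M}$ determines the other up to $O(1)$ choices. Also $V_{\rho-M}$ is a function of $(F_1,z_{\rho-M})$. Hence
$$B(\rho)\ge B(\rho-M)-I(F_1;z_\rho\mid z_{\rho-M})+H(V_\rho\mid\overline V_\rho,z_\rho)-O(1).$$
The information terms add up to at most $I(F_1;\omega)=o(k)$. Summing and using \eqref{eq:sat}, we get
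$$H(V_{\rho_1}\mid V_{\rho_0},\omega)\ge B(\rho_1)-I(F_1;\omega)-B(\rho_0)\ge D(r_1-r_0)k-O(k/M)-o(k).$$

Again by \eqref{eq:bd}, given $\omega$, knowing $V_\rho$ is equivalent up to $O(1)$ choices to knowing the numbers $F_1^{(l)}(x)$, $0\le l<q$, with precision $|c_q|e^{-(q-l)\rho}$. The coordinates $l\ge1$ account for at most $(D-q)(r_1-r_0)k+O(1)$ of the entropy above. Since $q(r_1-r_0)=\kappa'-\kappa$, the coordinate $l=0$ gives
$$H(Y_{\kappa'}\mid V_{\rho_0},\omega)\ge(\kappa'-\kappa)k-O(k/M)-o(k).$$

Finally, $(V_{\rho_0},\omega)$ determines $F_1(x)$ within $e^{-\kappa k+o(k)}$ and $F_1'(x)$ within $e^{-(\kappa-r_0)k+o(k)}$; for $q=1$ the latter follows from \eqref{eq:bd}. If $q=1$, then $\kappa-r_0=a_1\ge a$. If $q\ge2$, then $\kappa-r_0\ge\kappa/2\ge a$. So $(V_{\rho_0},\omega)$ leaves $e^{o(k)}$ choices for $(Y_\kappa,S)$. As $M$ is arbitrary, this proves \eqref{eq:large}.
\end{proof}

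\subsection{Birkhoff sums avoid thin sets}

Recall that $1\le k\le\alpha n$ and $j_0=n-\lfloor k/\alpha\rfloor$. For a small $\eta>0$ put
$$N=n+\lfloor(1-10\eta)k/\chi\rfloor,\qquad \mathcal C=\Psi_{\omega_0\dots\omega_n}\circ g_{\omega_n\dots\omega_N}.$$
Then $\Psi^n(\omega)=\mathcal C(x_N)$. Let $\bar s$ be the slope $\mathcal C'(x_N)$, rounded down to a multiple of $e^{-(1-7\eta)k}$.

\begin{prop}\label{p:thin}
{\rm(a)} Assume $\alpha<h(\nu)$ for all $\phi\in\ff$. For every $\ep>0$ there are $C,c>0$ such that, for any family of $(\frac12,1,\ep)$-thin sets $E(\omega_{\ge n})$,
$$\mu_n\big(\tau^n\in E(\omega_{\ge n})\mid\omega_{\le j_0}\big)\le Ce^{-ck}.$$

{\rm(b)} Assume \eqref{eq:sub} and let $\eta$ be small enough. For every $\ep>0$ there are $C,c>0$ such that, for any family of $(1-3\eta,1,\ep)$-thin sets $E(\omega_{\ge N},\bar s)$,
$$\mu_n\big(\Psi^n\in E(\omega_{\ge N},\bar s)\mid\omega_{\le j_0}\big)\le Ce^{-ck}.$$
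\end{prop}

\begin{proof}
We begin with (b). Let $\gamma_0=\min_\ff h(\nu)/\alpha+d(\nu')-1>0$. Let $\ell$ be the number of symbols, and choose $B$ with $\theta^B\le e^{-4}$, where $\theta$ is the constant in the distortion bounds. Take $\eta<1/20$ with $(13+2B\log\ell)\eta<\gamma_0$.

If (b) fails, there is a sequence $k\to\infty$, with choices of $n$, $\phi$, $E$ and $\omega_{\le j_0}$, along which the event has conditional probability $e^{-o(k)}$. By Lemma \ref{l:typ} the same is true for its intersection with $\TT(\zeta_k)$, if $\zeta_k\to0$ slowly. Let $\mu=\mu_n(\,\cdot\mid\omega_{\le j_0})$, and let $\mathbb P$ be $\mu$ conditioned on this intersection. Then $\mathbb P\le e^{o(k)}\mu$. Entropies below refer to $\mathbb P$.

\smallskip
{\bf Step 1. An undetermined symbol.} Let $u=\omega_{j_0}\dots\omega_{N-1}$. By the Gibbs property, on $\TT(\zeta_k)$ we have
$$-\log\mu(u\mid\omega_{\ge N})\ge h(\nu)(n-j_0)+h(\nu')(N-n)-o(k)\ge(1+\gamma_0-10\eta)k-o(k).$$
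The relative entropy of $\mathbb P$ with respect to $\mu$ is $o(k)$, so $H(u\mid\omega_{\ge N})$ has the same lower bound.

Put $\Theta=(\lfloor e^k\Psi^n\rfloor,\bar s)$. Under $\mathbb P$ the first entry takes $O(ke^k)$ values and the second takes at most $e^{3\eta k+o(k)}$ values. Therefore
$$\sum_{j_0<j\le N}H(\omega_{j-1}\mid\omega_{\ge j},\Theta)=H(u\mid\omega_{\ge N},\Theta)\ge(\gamma_0-13\eta)k-o(k).$$
There are $O(k)$ terms, each at most $\log\ell$. By the choice of $\eta$, some $j$ with $j>j_0+l_0$ and $|j-n|>B\eta k$ satisfies $H(\omega_{j-1}\mid\omega_{\ge j},\Theta)\ge c$.

Let $\omega^1,\omega^2$ have law $\mathbb P$, share the value of $(\omega_{\ge j},\Theta)$, and be independent given this value. Then $\omega^1_{j-1}\ne\omega^2_{j-1}$ with probability bounded below. Condition on this event and on a most likely value $i_0$ of $\omega_j$. We apply Lemma \ref{l:two} to the common tail $\omega_{\ge j}$ and to functions $F_i$ depending only on $\omega^i_{\le j}$. Condition (i) then holds by (G1) and (G2). Passing to a subsequence, we may assume that $i_0$ is constant and that one of the following two cases always occurs.

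\smallskip
{\bf Step 2. The case $j<n-B\eta k$.} Take $F_i=\Psi_{\omega^i_0\dots\omega^i_j}$. The difference $\Psi^n(\omega^i)-F_i(x_j)$ depends only on $\omega_{\ge j}$, so $|G(x_j)|\le e^{-k}$. Together with \eqref{eq:NF} this gives (ii), with $\kappa_1=1$ and $a=0$.

The tail $\omega_{\ge j}$ determines $\Psi'_{\omega_0\dots\omega_n}(x_n)$ within $O(\theta^{n-j})=O(e^{-4\eta k})$. Hence it determines $\mathcal C'(x_N)$ within $e^{-(1-6\eta)k+o(k)}$, and it determines $\bar s$ up to $O(1)$ choices. So $F_1(x_j)$ lies in a $(1-3\eta,1,\ep/2)$-thin set depending only on $\omega_{\ge j}$. This is (iii), contradicting Lemma \ref{l:two}.

\smallskip
{\bf Step 3. The case $j>n+B\eta k$.} We may assume that $\chi(j-n)/k\to t_*\in[0,1-10\eta]$. With $w^i=\omega^i_0\dots\omega^i_n$ and $v^i=\omega^i_n\dots\omega^i_j$, take
$$F_i=e^{\chi(j-n)}\,\Psi_{w^i}\circ g_{v^i},\qquad \kappa_1=1-t_*,\quad\kappa_0=\kappa_1-3\eta,\quad a=3\eta .$$
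Note that $\kappa_0\ge7\eta>2a$. We have $F_i(x_j)=e^{\chi(j-n)}\Psi^n(\omega^i)$. The derivative $F_i'(x_j)$ is the slope $\mathcal C'(x_N)$ of $\omega^i$ multiplied by
$$e^{\chi(j-n)}/g'_{\omega_j\dots\omega_N}(x_N).$$
This factor depends only on $\omega_{\ge j}$ and has modulus $e^{(1-10\eta)k+o(k)}$. Since $\omega^1$ and $\omega^2$ share $\Theta$, the upper bounds on $G(x_j)$ and $G'(x_j)$ in (ii) follow. For the same reason $(\omega_{\ge j},S)$ determines $\bar s$ up to $e^{o(k)}$ choices, which gives (iii) with $\ep/2$.

It remains to check the other two bounds in (ii). We have $|\Psi'_{w^i}(x_n(\omega^i))|\ge e^{-o(k)}$, while all derivatives of $g_{v^i}$ are exponentially small in $k$. Hence $|F_i'|=e^{o(k)}$ on $U_{i_0}$ and $\|F_i'\|_{C^{L+1}}\le e^{o(k)}$. Moreover, in
$$\log|F_i'|=\chi(j-n)+\log|\Psi'_{w^i}\circ g_{v^i}|-\tau_{v^i}$$
the derivatives of orders $1,\dots,L$ of the middle term are $o(1)$. By \eqref{eq:NF} for $\tau$, the $L$-jets of $\log|F_1'|$ and $\log|F_2'|$ at $x_j$ differ by at least a constant. So the $L$-jets of $F_1'$ and $F_2'$ at $x_j$ differ by at least $e^{-o(k)}$. Thus (ii) holds with $L+1$ in place of $L$, again contradicting Lemma \ref{l:two}. This proves (b).

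\smallskip
For (a), repeat Step 1 with $N=n$ and $\Theta=\lfloor e^k\tau^n\rfloor$. The sum of the conditional entropies is at least $(h(\nu)/\alpha-1)k-o(k)$, so there is an undetermined symbol with $j_0+l_0<j\le n$. Take $F_i=\tau_{\omega^i_0\dots\omega^i_j}$. Since $\tau^n(\omega^i)-F_i(x_j)$ depends only on $\omega_{\ge j}$, conditions (i)--(iii) hold with $\kappa_0=\frac12$, $\kappa_1=1$ and $a=0$, as in Step 2. This is a contradiction.
\end{proof}

\subsection{Fourier decay}

For a word $z$ let $\nu_z$ be the law of $x_0$ under $\nu'(\,\cdot\mid[z])$.

\begin{lem}\label{l:F}
There are $C,c>0$ such that $|\widehat\nu_z(b)|\le C(|b|\,|I_z|)^{-c}$ for all $z$ and all $b\neq0$.
\end{lem}

\begin{proof}
Let $z=z_0\dots z_l$ and $e^K=|b|\,|I_z|$, with $K$ large. In this proof take $\phi=\phi'$, so that $\mu_n=\nu'$, and put
$$\alpha=h(\nu')/2,\qquad k=d(\nu')K/6,\qquad n=l+\lfloor(K-3k)/\chi\rfloor,\qquad n'=n+\lfloor2k/\chi\rfloor .$$
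Then $j_0\ge l$. Let $z'=\omega_n\dots\omega_{n'}$, and let $\psi_{z'}$ be the modulus of the Fourier transform of $\nu_{z'}$ rescaled from $I_{z'}$ to $[0,1]$.

Fix a small $\zeta>0$. Given $[z]$, outside a union of cylinders $[\omega_{\le n'}]$ of probability $O(e^{-ck})$, the numbers $|b|e^{-\tau^n}$ and $|I_{z'}|$ are within a factor $e^{\zeta k}$ of $e^{3k}$ and $e^{-2k}$ respectively. On each remaining cylinder we linearize $x_0=g_{\omega_0\dots\omega_n}(x_n)$ as a function of $x_n\in I_{z'}$, at any point of the cylinder. The error in the phase $bx_0$ is $O(e^{-(1-3\zeta)k})$. By (G3),
$$|\widehat\nu_z(b)|\le\int\psi_{z'}\big(|b|\,|I_{z'}|\,e^{-\tau^n(\omega)}\big)\,d\nu'(\omega\mid[z])+O(e^{-ck}).$$
Let $E(z')$ be the set of $t$ for which $s=|b|\,|I_{z'}|e^{-t}$ satisfies $|\log s-k|\le2\zeta k$ and $\psi_{z'}(s)>e^{-\zeta k}$. By Proposition \ref{p:thin}(a) it suffices to show that $E(z')$ is thin.

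For any interval $I$ of length at least $1$ we have $\int_I\psi_{z'}^2\le C|I|^{1-c_0}$, where $c_0\in(0,1)$ is the exponent in (G2). To see this, majorize the indicator of $I$ by a multiple of a translated Fej\'er kernel; the integral is then at most $C|I|$ times the probability that two independent points are within $1/|I|$ of each other. Since $\psi_{z'}$ is $1$-Lipschitz, the set $I\cap\{\psi_{z'}>e^{-\zeta k}\}$ is covered by $C|I|^{1-c_0}e^{3\zeta k}$ unit intervals.

In our range, a $t$-interval of length $e^{-k/2}$ corresponds to an $s$-interval of length $O(e^{(1/2+2\zeta)k})$. A unit $s$-interval corresponds to a $t$-interval of length at most $e^{-(1-2\zeta)k}$. So $E(z')$ is $(\frac12,1,c_0/4)$-thin if $\zeta$ is small.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume that $k$ is large. Fix $\eta$ as in Proposition \ref{p:thin}(b). Put $\zeta=\eta/10$, $N'=N+\lfloor8\eta k/\chi\rfloor$ and $z=\omega_N\dots\omega_{N'}$. Keep only the cylinders $[\omega_{\le N'}]$ which meet $\TT(\zeta)$. By Lemma \ref{l:typ} the others have total measure $O(e^{-ck})$. On the retained cylinders, $|I_z|$ is within a factor $Ce^{\zeta k}$ of $e^{-8\eta k}$, and
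$$ce^{-(1-10\eta+2\zeta)k}\le|\mathcal C'|,\qquad|\mathcal C'|+|\mathcal C''|\le Ce^{-(1-10\eta-\zeta)k}.$$

Let $y_z$ be the left end of $I_z$. Put $t_0=\mathcal C(y_z)$, and let $s_0$ be $\mathcal C'(y_z)$ rounded down to a multiple of $e^{-(1-7\eta)k}$. Both depend only on $\omega_{\le N'}$. The bounds above show that $s_0$ takes $O(1)$ values for given $\bar s$, and that
\begin{gather}
\Psi^n=t_0+s_0(x_N-y_z)+O(e^{-(1+\eta/2)k}),\label{eq:lin}\\
e^{-(1-3\eta/2)k}\le|s_0|\,|I_z|\le e^{-(1-3\eta)k}.\label{eq:size}
\end{gather}

Let $\lambda_{z,s_0}$ be the image under $t_0$ of $\mu_n$ restricted to the retained cylinders with given $(z,s_0)$. Let $\nu_{z,s_0}$ be the image of $\nu_z$ under $x\mapsto s_0(x-y_z)$. We have $\|\Delta_k\|_{L^1}\le2$ and $\|\Delta_k'\|_{L^1}\le Ce^k$. So \eqref{eq:lin} and (G3) give
\begin{equation}\label{eq:conv}
\Big\|\lambda_n*\Delta_k-\sum_{z,s_0}\lambda_{z,s_0}*\nu_{z,s_0}*\Delta_k\Big\|_{L^1}\le Ce^{-ck}.
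\end{equation}
There is $\ep\in(0,\eta)$ such that
\begin{equation}\label{eq:mult}
|\widehat\nu_{z,s_0}(b)\,\widehat\Delta_k(b)|^2\le\frac{Ce^{-2\ep k}}{1+e^{-2k}b^2}\qquad\text{for all }b .
\end{equation}
For $|b|\ge e^{(1-\eta)k}$ this follows from Lemma \ref{l:F}, \eqref{eq:size} and the decay of $\widehat\vartheta$. For smaller $|b|$ it follows from $|\widehat\Delta_k(b)|\le Ce^{-k}|b|$.

Divide $\R$ into intervals $I$ of length $e^{-k}$, grouped into blocks $Q$ of $\lceil e^{3\eta k}\rceil$ consecutive intervals. For given $(z,s_0)$, call $I\subset Q$ \emph{heavy} if
$$\lambda_{z,s_0}(I)>e^{\ep k}\,\frac{|I|}{|Q|}\,\lambda_{z,s_0}(Q).$$
The union of the heavy intervals is $(1-3\eta,1,\ep/2)$-thin. If $t_0$ lies in it, then by \eqref{eq:lin} the value $\Psi^n$ lies within $e^{-k}$ of its translate by $s_0(x_N-y_z)$. Taking the union over the $O(1)$ values of $s_0$ compatible with $\bar s$, we get a thin set depending only on $(\omega_{\ge N},\bar s)$. By Proposition \ref{p:thin}(b), the heavy intervals of all the measures $\lambda_{z,s_0}$ together carry mass $O(e^{-ck})$. They may therefore be removed from \eqref{eq:conv}.

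Let $\lambda'$ be the restriction of $\lambda_{z,s_0}$ to the remaining intervals of a block $Q$. Then
$$\int\frac{|\widehat{\lambda'}(b)|^2}{1+e^{-2k}b^2}\,db=\pi e^k\iint e^{-e^k|t-t'|}\,d\lambda'(t)\,d\lambda'(t')\le\frac{Ce^{\ep k}\lambda_{z,s_0}(Q)^2}{|Q|}.$$
By \eqref{eq:size}, the function $\lambda'*\nu_{z,s_0}*\Delta_k$ is supported in an interval of length $O(|Q|)$. The Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{eq:mult} now give
$$\|\lambda'*\nu_{z,s_0}*\Delta_k\|_{L^1}\le Ce^{-\ep k/2}\,\lambda_{z,s_0}(Q).$$
The masses $\lambda_{z,s_0}(Q)$ add up to at most $1$ over all $z$, $s_0$ and $Q$. Together with \eqref{eq:conv} this proves the theorem.
\end{proof}

\begin{thebibliography}{ARW2}

\bibitem[ARW1]{ARW1} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures}, arXiv:2306.01275.

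\bibitem[ARW2]{ARW2} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Absolutely continuous convolutions and projections of fractal measures}, arXiv:2609.36035.

\bibitem[BKS]{BKS} S. Baker, O. Khalil and T. Sahlsten, \emph{Fourier decay from $L^2$-flattening}, arXiv:2407.16699.

\bibitem[D]{D} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. {\bf 147} (1998), 357--390.

\bibitem[EK]{EK} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. {\bf 56} (2003), 1184--1221.

\bibitem[GS]{GS} R. Gao and W. Shen, \emph{Low complexity of optimizing measures over an expanding circle map}, arXiv:2206.05467.

\bibitem[H]{H} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. {\bf 180} (2014), 773--822.

\bibitem[Ki]{Ki} Yu. Kifer, \emph{Large deviations in dynamical systems and stochastic processes}, Trans. Amer. Math. Soc. {\bf 321} (1990), 505--524.

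\bibitem[O]{O} T. Orponen, \emph{On the projections of Ahlfors regular sets in the plane}, arXiv:2410.06872.

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque {\bf 187--188} (1990).

\bibitem[PeS1]{PeS1} V. Petkov and L. Stoyanov, \emph{Sharp large deviations for some hyperbolic systems}, arXiv:1206.2013.

\bibitem[PeS2]{PeS2} V. Petkov and L. Stoyanov, \emph{Sharp large deviations for hyperbolic flows}, arXiv:2002.11007.

\bibitem[PoS]{PoS} M. Pollicott and R. Sharp, \emph{Large deviations, fluctuations and shrinking intervals}, Comm. Math. Phys. {\bf 290} (2009), 321--334.

\bibitem[R]{R} A. Rapaport, \emph{Dimension of self-conformal measures associated to an exponentially separated analytic IFS on $\R$}, arXiv:2412.16753.

\bibitem[SS]{SS} T. Sahlsten and C. Stevens, \emph{Fourier transform and expanding maps on Cantor sets}, arXiv:2009.01703.

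\bibitem[Sh]{Sh} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. {\bf 24} (2014), 946--958.

\bibitem[St]{St} L. Stoyanov, \emph{Spectra of Ruelle transfer operators for Axiom A flows}, Nonlinearity {\bf 24} (2011), 1089--1120.

\bibitem[W]{W} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.

\bibitem[Y]{Y} L.-S. Young, \emph{Large deviations in dynamical systems}, Trans. Amer. Math. Soc. {\bf 318} (1990), 525--543.

\end{thebibliography}

\end{document}
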